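\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\bf Finite Curvature Halo and Exact Instability Range of Charged Anisotropic Dissipative Spheres in $f(R)=R+\alpha R^n$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the radial instability range of a charged, anisotropic, heat conducting sphere in $f(R)=R+\alpha R^n$ gravity with $n>2$. Existing variational principles exclude this model because $f''(0)=0$. We prove that the scalar curvature vanishes identically beyond a distance from the surface that is bounded in terms of $\alpha$ and $n$ alone. The edge of this curvature halo confines linear perturbations, so the adiabatic spectrum is discrete. Without any weak field approximation, the number of growing modes equals the index of an explicit quadratic form. This gives a critical adiabatic index that is both necessary and sufficient for instability. We also construct weak field equilibria and find a closed instability range for them. For uniform spheres, charge amplifies the destabilizing curvature term.
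\end{abstract}

\section{Introduction}

A star begins to collapse when its pressure fails to resist a small compression. Heat flow, electric charge and unequal principal stresses all affect this balance, and so does any change in the law of gravity.

Chandrasekhar \cite{Ch} reduced the relativistic problem to a variational principle. For a uniform sphere of mass $M$ and radius $r_s$ he found instability when the adiabatic index obeys $\Gamma<\frac43+\frac{19}{21}\frac{M}{r_s}$. Later work in general relativity (GR) added charge \cite{Gl}, heat flow \cite{HLS}, anisotropy and elasticity \cite{DG,KSZ}, and causal dissipation \cite{CY}.

In $f(R)$ gravity the curvature is an additional dynamical field. Seifert \cite{Se}, using the method of \cite{SW}, obtained a variational principle for perfect fluid stars under the assumption $f''\neq0$. Coupled oscillations of matter and scalar field have been computed in scalar-tensor and $R^2$ gravity \cite{MO,BKK}, where scalar waves can escape to infinity. Static stars with $f=R+\alpha R^n$ have been studied for $n=2$ \cite{Nu} and $1<n<2$ \cite{Cu}. Their curvature has an infinite tail.

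Kausar and Noureen \cite{KN} considered charged, anisotropic, heat conducting spheres for $n>2$, and the model was enlarged in \cite{KNS}. They derived Newtonian and post-Newtonian inequalities for $\Gamma$. These inequalities contain undetermined perturbation profiles, so they do not decide whether a given star is stable. The principle of \cite{Se} does not apply either, since $f''(0)=0$. This degeneracy is known to remove the scalar mode from linear perturbations of flat space \cite{CDD}.

Here we solve the linear radial problem for this model. Result 1 shows that the curvature is confined to a halo of bounded thickness. Result 2 is an exact instability criterion for the star together with its halo. Result 3 gives existence of equilibria and an explicit weak field range. To our knowledge neither the halo nor the stability theory for $n>2$ has been obtained before.

Several ideas are borrowed. A sublinear potential is known to produce compact support, both for elliptic equations \cite{PSZ} and for compactons and compact boson stars \cite{ASW,KKL}. Linear perturbations of compactons are also known to be confined \cite{ASW}. Our elimination of the constraint follows \cite{Ch,SW}, and the mode count is a version of the classical Kelvin--Tait--Chetaev theorem.

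Section \textbf{2} sets up the evolution equations. Section \textbf{3} treats the halo, the perturbations and the instability range. Section \textbf{4} summarizes the results and compares them with earlier work. Longer calculations are in the appendix.

\section{Evolution Equations}

We use $G=c=1$ and signature $(-+++)$. The field equations are
\begin{equation}\label{fe}
f_RR_{ij}-\tfrac12fg_{ij}-\nabla_i\nabla_jf_R+g_{ij}\Box f_R=8\pi(T_{ij}+E_{ij}),
\end{equation}
where $E_{ij}$ is the Maxwell stress tensor and
\begin{equation}
T_{ij}=(\rho+p_\perp)V_iV_j+p_\perp g_{ij}+(p_r-p_\perp)X_iX_j+q(X_iV_j+V_iX_j).
\end{equation}
Here $V^i$ is the four-velocity, $X^i$ is the unit radial vector and $q$ is the heat flux. We assume $f_R=e^{2\chi}>0$ and write
\begin{equation}
ds^2=e^{-2\chi}\left[-A^2dt^2+B^2dr^2+C^2d\Omega^2\right].
\end{equation}
The bracket is the Einstein frame metric. In that frame the gravitational Lagrangian is $(\tilde R-6(\tilde\nabla\chi)^2-4u)/16\pi$, with
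\begin{equation}
u(\chi)=\frac{Rf_R-f}{4f_R^2}.
\end{equation}
The coordinate $r$ is comoving in the star $r\le r_s$ and is continued arbitrarily into the vacuum. The enclosed charge $Q(r)$ is independent of time, and $Q_s=Q(r_s)$. Dots and primes denote $\partial_t$ and $\partial_r$.

Put $\ell_r=e^{-\chi}B$, $\ell_\perp=e^{-\chi}C$ and $N=e^{-\chi}A$. Each shell has entropy $S\,dr$ and energy $W\,dr$, where $W=4\pi\ell_r\ell_\perp^2\rho$. The equation of state gives $W$ as a function of $(\ln\ell_r,\ln\ell_\perp,S)$, which may differ from shell to shell. The first law is
\begin{equation}\label{first}
dW=T\,dS-4\pi\ell_r\ell_\perp^2\left(p_r\,d\ln\ell_r+2p_\perp\,d\ln\ell_\perp\right).
\end{equation}
Define $h=(C'/B)^2$, $\sigma=A/\sqrt h$ and $m=C(1-h)/2$. The spherically reduced Lagrangian is
\begin{align}
\mathcal L&=\frac1{2A}\left(3BC^2\dot\chi^2-B\dot C^2-2C\dot C\dot B\right)-\sigma\mathcal C,\label{lag}\\
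\mathcal C&=-m'+\frac{3hC^2\chi'^2}{2C'}+C'\left(C^2u+\frac{Q^2}{2C^2}\right)+\sqrt h\,e^{-\chi}W.\label{con}
\end{align}
The heat flux has no diagonal components in these coordinates. Hence varying $\sigma,h,C,\chi$ at fixed $S$ gives the diagonal field equations and the scalar equation. The variation also gives the surface conditions: $p_r=0$, and $\chi'/B$ is continuous along with $\sigma,h,C,\chi$.

Energy balance and the causal transport law \cite{IS} close the system:
\begin{equation}\label{heat}
NT\dot S=-\left(4\pi\ell_\perp^2N^2q\right)',\qquad
\frac{\tau\dot q}{N}+q=-\frac{\kappa\,(NT)'}{N\ell_r}.
\end{equation}
Here $\kappa$ is the conductivity and $\tau$ is the relaxation time. The omitted transport terms are of second order about equilibrium. We take the surface to be insulated, so $q(r_s)=0$. The off-diagonal field equation follows from the Bianchi identity and regularity at the centre.

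In equilibrium let $C=r$, $A=e^\nu$, $B=e^\lambda$ and $NT=T_\infty$, a constant. We use the abbreviations
\begin{gather*}
(\mu,p,\Delta)=\frac{4\pi}{f_R^2}(\rho,\ p_r,\ p_\perp-p_r),\qquad w=\mu+p,\\
\Theta=-\mu+3p+2\Delta,\qquad k=\chi',\qquad Z=\sigma hr^2 .
\end{gather*}
The static equations are
\begin{align}
m'&=r^2\left(\mu+u+\tfrac32hk^2\right)+\frac{Q^2}{2r^2},\label{s1}\\
rh\nu'&=\frac mr+r^2\left(p-u+\tfrac32hk^2\right)-\frac{Q^2}{2r^2},\label{s2}\\
\sigma'/\sigma&=r\left(w/h+3k^2\right),\label{s3}\\
3(Zk)'&=\sigma r^2(u_\chi+\Theta),\label{s4}\\
p'&=-w\nu'+2\Delta/r-\Theta k+QQ'/r^4.\label{s5}
\end{align}
By a \emph{static sphere} we mean a solution with the following properties.
\begin{itemize}
\item It has a regular centre, $h>0$ and $|Q_s|\le r_s$.
\item On $[0,r_s]$ the functions $\mu,p,\Delta,Q$ are $C^1$, with $w>0$, $\Delta=O(r)$ and $Q=O(r^3)$.
\item At infinity $\chi\to0$, $r\nu'\to0$ and $\sigma,h\to1$.
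\end{itemize}

\section{$f(R)$ Model and Perturbation Scheme}

We take
\begin{equation}\label{model}
f(R)=R+\alpha|R|^n,\qquad \alpha>0,\quad n>2 .
\end{equation}
This is the model of \cite{KN} when $R\ge0$ or $n$ is even. The absolute value keeps $f_R$ invertible in the other cases. Then $\chi$ has the sign of $R$, and
\begin{equation}\label{u}
\begin{gathered}
u=\frac{\alpha(n-1)|R|^n}{4f_R^2},\qquad
u_\chi=\frac{R-(n-2)\alpha|R|^n}{2f_R^2},\\
u_{\chi\chi}=\frac1{f_{RR}}+\frac R{f_R}-\frac{4f}{f_R^2}.
\end{gathered}
\end{equation}
Near $\chi=0$ the potential behaves as $|\chi|^{n/(n-1)}$, with an exponent below 2.

\subsection*{Curvature Halo}

Outside the star put $I=\frac32hk^2-u$. Equations (\ref{s4}) and (\ref{s2}) give
\begin{equation}\label{I}
I'=-\frac{3hk^2}{r}(2+r\nu'),\qquad
h(2+r\nu')=\frac{3h}2+\frac12\left(1-\frac{Q_s^2}{r^2}\right)+r^2I .
\end{equation}
For large $r$ we have $2+r\nu'>0$, so $I$ is non-increasing there. Since $I\ge-u\to0$, it follows that $I\ge0$ for large $r$. By the second identity, $2+r\nu'>0$ wherever $I\ge0$, because $|Q_s|\le r$. Thus $I$ cannot become negative as we move inward, and
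\begin{equation}\label{ineq}
hk^2\ge\tfrac23u\qquad\text{for all } r\ge r_s .
\end{equation}

In particular $k\ne0$ wherever $\chi\ne0$. Since $\chi\to0$ at infinity, $|\chi|$ decreases strictly up to a radius $r_h\le\infty$ and vanishes beyond it. Let $D$ be the physical proper distance from $r_s$ to $r_h$. By (\ref{ineq}) and (\ref{u}),
\begin{equation}\label{D}
D\le\left|\int_0^{\chi(r_s)}\! e^{-\chi}\sqrt{\frac3{2u}}\,d\chi\right|
=n\sqrt{\frac{3\alpha(n-1)}2}\left|\int_0^{R(r_s)}\frac{|R|^{n/2-2}}{\sqrt{f_R}}\,dR\right| .
\end{equation}
The integral converges at $R=0$ because $n>2$, so $r_h$ is finite.

It also converges at the far end. Put $z=n\alpha|R|^{n-1}$ and $b=\frac{n-2}{2n-2}$. For $R>0$ the integral is proportional to a part of
\[
\int_0^\infty z^{b-1}(1+z)^{-1/2}dz=\mathrm B(b,\tfrac12-b),
\]
where $\mathrm B$ is Euler's beta function. For $R<0$ the condition $f_R>0$ gives $z<1$, and the corresponding bound $\mathrm B(b,\frac12)$ is smaller. Hence
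\begin{equation}\label{Dn}
D<D_n\equiv\sqrt{\frac{3n}{2(n-1)}}\;\mathrm B\!\left(\frac{n-2}{2n-2},\frac1{2n-2}\right)(n\alpha)^{1/(2n-2)} .
\end{equation}

Suppose $r_h>r_s$, and let $x$ be the proper distance inward from $r_h$. Both $I$ and $u$ increase with $x$ near the edge, so (\ref{I}) gives $I=O(x(I+u))$. Therefore $I=o(u)$, and (\ref{ineq}) is asymptotically an equality. Integrating as in (\ref{D}), we obtain
\begin{equation}\label{edge}
\frac1{f_{RR}}=\frac{6n}{(n-2)^2}\,\frac{1+o(1)}{x^2}\qquad(x\to0).
\end{equation}

Finally, suppose that $\Theta<0$ on $[0,r_s]$ and that $\chi\le0$ somewhere in the star. Then $\chi$ attains its global minimum in $[0,r_s]$. At that point $k=0$ and $u_\chi+\Theta<0$. By (\ref{s4}), $\chi$ takes smaller values at nearby points of the star, which is a contradiction. We have proved the following.

\medskip\noindent\textbf{Result 1.} {\it Every static sphere in the model (\ref{model}) has $R\equiv0$ and an exactly Reissner--Nordstr\"om metric beyond a finite radius $r_h$. The proper thickness of the halo $r_s<r<r_h$ obeys (\ref{Dn}), whatever the matter. If $\rho>p_r+2p_\perp$ on $[0,r_s]$, then $r_h>r_s$ and $R>0$ on $[0,r_h)$.}

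\medskip
The condition $n>2$ is sharp. For $1<n\le2$ the function $u_\chi$ is Lipschitz. An exterior solution that vanishes for large $r$ then vanishes throughout the exterior, by uniqueness for ordinary differential equations.

\subsection*{Perturbed Configuration}

With $0<\varepsilon\ll1$, we perturb the equilibrium by
\begin{equation}\label{pert}
C=r+\varepsilon\xi,\quad \chi\to\chi+\varepsilon\psi,\quad h\to he^{-2\varepsilon v},\quad
S\to S-\varepsilon\frac{(\sigma r^2\theta)'}{T_\infty},
\end{equation}
together with a perturbation of $\sigma$. All profiles depend on $t$ and $r$, and coefficients now refer to the equilibrium.

By (\ref{heat}), the heat flux is given by $4\pi q/f_R^2=\varepsilon e^{\lambda-\nu}\dot\theta$. Thus $\theta$ vanishes at and outside the surface, and $\theta\equiv0$ if $\kappa=0$. The perturbations (\ref{pert}) preserve the charge and particle number of each shell, and the total entropy. By the conservation laws, every growing mode is of this form.

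Put $\zeta=\xi/r$, and let $\eta=\psi-k\xi$ be the Eulerian scalar perturbation. The changes of $\ln\ell_r$ and $\ln\ell_\perp$, and the heat gained per unit volume, are
\begin{equation}
a=\xi'+v-\psi,\qquad c=\zeta-\psi,\qquad \vartheta=-\frac{(\sigma r^2\theta)'}{\sigma r^2}.
\end{equation}
The change of volume is $d=a+2c$. We write the Hessian of $W$ in this direction as $r^2e^{\lambda+\chi}(\mathcal M-pd^2)$, where
\begin{equation}\label{M}
\mathcal M(a,c,\vartheta)=Y(a+2\beta c-\beta_T\vartheta)^2+L_1c^2+2L_2c\vartheta+L_3\vartheta^2 .
\end{equation}
For $\vartheta=0$ this means $\delta p_r=-(Y/p)\,p_r(a+2\beta c)$, so $Y/p$ is the local adiabatic index. The Harrison--Wheeler relation used in \cite{KN} is the case $\beta=1+\Delta/w$. A perfect fluid has $\beta=1$ and $L_1=0$.

We make three assumptions. From here on, $c_0$ and $K$ denote positive constants.
\begin{enumerate}
\item[(H1)] $R\neq0$ at $r=0$ and at $r=r_s$. In between, $R$ has at most finitely many zeros, and $k\neq0$ at each of them.
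\item[(H2)] The coefficients of $\mathcal M$ are continuous on $[0,r_s]$, and $\mathcal M\ge c_0(d^2+\vartheta^2)-Krc^2$.
\item[(H3)] Either $\kappa=0$, or $\kappa,\tau,T$ are continuous and positive with $\tau(\rho+p_r)>\kappa T$ on $[0,r_s]$.
\end{enumerate}
By Result 1, (H1) holds whenever $\rho>p_r+2p_\perp$. Away from the centre, (H2) says that the radial stiffness and the specific heat are positive. Near the centre it holds for $C^1$ coefficients if the material is isotropic at $r=0$, with positive isothermal bulk modulus and non-negative shear modulus. Assumption (H3) is the usual condition of positive effective inertia \cite{HL}.

The equilibrium is a stationary point of (\ref{lag}), so the first variation of $\sigma\mathcal C$ is a total derivative:
\[
\delta(\sigma\mathcal C)=\left[-\sigma\,\delta m+\sigma\frac{\partial\mathcal C}{\partial C'}\xi+3Zk\psi-\sigma r^2\theta\right]' .
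\]
Here $\delta m=m\zeta+rhv$, and $\partial\mathcal C/\partial C'=m/r-rh\nu'$ by (\ref{s2}). The linearized constraint and regularity at the centre therefore give
\begin{equation}\label{v}
v=-\nu'\xi+3rk\psi-r\theta/h .
\end{equation}

The second variation of $\sigma\mathcal C$ at fixed $\sigma$ is computed in Appendix A. Its density is
\begin{align}
\mathcal Q={}&\sigma r^2\Big\{\mathcal M-4p(\zeta-2\psi)(\xi'+\zeta-2\psi)+2(p+\Delta)\zeta^2\nonumber\\
&\qquad+w(\psi^2+2v\psi+2v\zeta-v^2)+2(v+\psi)(2\Delta c-\vartheta)\Big\}\nonumber\\
&+3Z\Big\{(\psi'-k\xi')^2+2k(\zeta-v)(2\psi'-k\xi')+k^2\zeta(\zeta-2v)\Big\}\nonumber\\
&+\sigma\Big\{r^2u_{\chi\chi}\psi^2+2u_\chi\psi(r^2\xi)'+2u(r\xi^2)'-Q^2(\xi^2/r^3)'\Big\}.\label{Q}
\end{align}
In the halo this reduces to $\mathcal Q=\sigma r^2(3h\eta'^2+\mathcal V\eta^2)+\mathcal B'$, where
\begin{align}
\mathcal V={}&u_{\chi\chi}+12rku_\chi-18k^2\left(1-Q_s^2/r^2-2r^2u\right),\label{V}\\
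\mathcal B={}&\left[3Zk^2\left(\frac1r-\lambda'\right)+\sigma r^2ku_\chi+2\sigma ru-\frac{\sigma Q_s^2}{r^3}\right]\xi^2\nonumber\\
&+\left(2\sigma r^2u_\chi-18Zrk^3\right)\xi\eta-18Zrk^2\eta^2 .\label{B}
\end{align}

Beyond $r_h$ we have $\delta f_R=f_{RR}\,\delta R=0$, so $\eta=0$ there. By (\ref{edge}), the potential $\mathcal V$ has a repulsive inverse square wall at $r_h$. To make sense of (\ref{fe}) across the edge, we require $\delta R$ to be locally integrable. Appendix B shows that this is equivalent to $\eta'\in L^2$ together with $\eta(r_h)=0$.

The unknown is therefore $y=(\xi,\theta,\eta)$, with $\theta(r_s)=\eta(r_h)=0$ and finite norm
\[
\|y\|^2=\int_0^{r_s}\left(r^2\xi'^2+\xi^2+r^2\theta'^2+\theta^2\right)dr+\int_0^{r_h}r^2\eta'^2\,dr .
\]
For any compactly supported continuation of $\xi$ into the vacuum, the potential energy is
\begin{equation}\label{U}
\mathcal U=\int_0^\infty\!\mathcal Q\,dr=\int_0^{r_s}\!\mathcal Q\,dr-\mathcal B(r_s^+)+\int_{r_s}^{r_h}\!\sigma r^2\left(3h\eta'^2+\mathcal V\eta^2\right)dr .
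\end{equation}

The kinetic part of (\ref{lag}) gives the form
\[
\int e^{\lambda-\nu}\left[3r^2\psi^2-\xi^2-2r\xi(\xi'+v)\right]dr .
\]
Insert (\ref{v}), integrate the term $r(\xi^2)'$ by parts, and use (\ref{s3}). The outcome is the following form $\mathcal T$ without its $\theta^2$ term:
\begin{align}
\mathcal T&=\int_0^{r_s}\! r^2e^{3\lambda-\nu}\left(w\xi^2+2\xi\theta+\frac{\tau f_R^2\,\theta^2}{4\pi\kappa T}\right)dr+3\int_0^{r_h}\! r^2e^{\lambda-\nu}\eta^2dr,\label{T}\\
\mathcal D&=\int_0^{r_s}\frac{r^2e^{3\lambda+3\chi}}{4\pi\kappa T}\,\theta^2dr .\label{Dis}
\end{align}
By (H3), $\mathcal T$ is equivalent to the squared norm of $L^2(r^2dr)$.

Now pair the linearized equations with a test perturbation $\tilde y$ that also obeys (\ref{v}). The perturbation of $\sigma$ multiplies the linearized constraint, so it drops out. Since $\partial(\sigma\mathcal C)/\partial S=NT$, the entropy part of $\tilde y$ contributes
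\[
\frac1{T_\infty}\int\sigma r^2\,\tilde\theta\,[\delta(NT)]'\,dr .
\]
The transport law (\ref{heat}) converts this into the $\theta^2$ terms of (\ref{T}) and (\ref{Dis}). In terms of the associated bilinear forms, the collapse equation is
\begin{equation}\label{weak}
\mathcal T(\ddot y,\tilde y)+\mathcal D(\dot y,\tilde y)+\mathcal U(y,\tilde y)=0\qquad\text{for all }\tilde y .
\end{equation}

Conversely, let $y$ solve (\ref{weak}). The equation obtained by varying $v$ determines $\delta\sigma/\sigma$ by a quadrature. Any test perturbation differs from one obeying (\ref{v}) only in $v$. Hence all the linearized equations and surface conditions hold, and (\ref{weak}) is equivalent to the full linear problem.

\subsection*{Exact Instability Range}

Appendix C proves the estimate
\begin{equation}\label{gard}
c_0\|y\|^2\le\mathcal U(y)+K\mathcal T(y)\le K'\|y\|^2 .
\end{equation}
Since $r_h$ is finite, Rellich's theorem shows that the space of perturbations embeds compactly in $L^2(r^2dr)$. For each $\gamma\ge0$, the form $\mathcal U+\gamma\mathcal D$ therefore has a complete set of eigenfunctions relative to $\mathcal T$. Its eigenvalues satisfy $e_1(\gamma)\le e_2(\gamma)\le\dots\to\infty$. By the min-max principle, each $e_j$ is continuous and non-decreasing in $\gamma$.

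A mode $e^{\gamma t}y$ with ${\rm Re}\,\gamma>0$ satisfies
\[
\gamma^2\mathcal T(y,\bar y)+\gamma\mathcal D(y,\bar y)+\mathcal U(y,\bar y)=0 .
\]
The imaginary part is ${\rm Im}\,\gamma\,(2\,{\rm Re}\,\gamma\;\mathcal T+\mathcal D)=0$, so $\gamma$ is real. The growth rates are thus the positive roots of $\gamma^2+e_j(\gamma)=0$. The left side increases strictly to infinity. There is exactly one positive root if $e_j(0)<0$, and none otherwise.

Equation (\ref{weak}) also gives
\[
\frac{d}{dt}\left[\mathcal T(\dot y)+\mathcal U(y)\right]=-2\mathcal D(\dot y)\le0 .
\]
If $\mathcal U\ge0$, then $\mathcal T(\dot y)$ is bounded, and (\ref{gard}) shows that $\|y\|$ grows at most linearly in time. If $\mathcal U$ is positive definite, then $e_1(0)>0$ and $\|y\|$ is bounded.

To express this through an adiabatic index, define
\[
\langle X\rangle=\int_0^{r_s}e^{3\nu+\lambda}r^2X\,dr .
\]
For $\langle p\rangle>0$, write $Y=\Gamma\Pi(r)$ with $\langle\Pi\rangle=\langle p\rangle$. The number $\Gamma$ is then the pressure weighted mean of the local index. We have $\mathcal U=\Gamma\mathcal J+\mathcal U_0$, where $\mathcal U_0$ is (\ref{U}) with $Y=0$ and
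\[
\mathcal J=\int_0^{r_s}\sigma r^2\,\Pi\,(a+2\beta c-\beta_T\vartheta)^2dr .
\]

\medskip\noindent\textbf{Result 2.} {\it Let a static sphere satisfy (H1)--(H3).
\begin{enumerate}
\item[(i)] All growing radial modes are non-oscillatory. Their number is finite and equals the largest dimension of a subspace on which $\mathcal U<0$.
\item[(ii)] The sphere is exponentially unstable if and only if
\begin{equation}\label{crit}
\Gamma<\Gamma_c\equiv\sup_y\frac{-\mathcal U_0(y)}{\mathcal J(y)} .
\end{equation}
Here a perturbation with $\mathcal J=0$ counts as $+\infty$ if $\mathcal U_0<0$, and is otherwise omitted.
\item[(iii)] If $\kappa=0$, the radial spectrum is purely discrete and the modes are complete. The metric beyond $r_h$ is unperturbed, so no scalar radiation is emitted at linear order.
\end{enumerate}}

The value of $\Gamma_c$ depends only on the equilibrium and on the remaining coefficients in (\ref{M}). It is the same for all $\kappa>0$ and $\tau$ allowed by (H3). For $\kappa=0$ the supremum is restricted to $\theta=0$, so heat conduction cannot lower $\Gamma_c$.

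\subsection*{Newtonian and Post Newtonian Regimes}

Take $r_s$ as the unit of length and prescribe
\[
\mu=\epsilon_1\hat\mu,\qquad Q=\epsilon_1\hat Q,\qquad \Delta=\epsilon_1^2\hat\Delta ,
\]
where $\hat\mu>0$, $\hat Q/r^3$ and $\hat\Delta/r^2$ are fixed $C^1$ functions. Put $\hat m=\int_0^r\hat\mu r^2dr$. The Newtonian pressure is defined by
\[
\hat p'=-\hat\mu\hat m/r^2+\hat Q\hat Q'/r^4+2\hat\Delta/r,\qquad \hat p(r_s)=0 .
\]
We assume that $\hat p>0$ inside the star and that $\hat p'(r_s)<0$.

There are two small parameters, the compactness $\epsilon_1$ and the curvature parameter $\epsilon_2=\alpha\epsilon_1^{n-2}$. They may tend to zero independently. Appendix D constructs exact static spheres with $r_h\le\frac32r_s$, with $R>0$ in the star, and with
\begin{equation}\label{est}
\begin{gathered}
\chi=O(\epsilon_1\epsilon_2),\qquad k=o(\epsilon_1),\qquad p=\epsilon_1^2(\hat p+o(1)),\\
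\int r^2k^2dr=o(\epsilon_1^2\epsilon_2),\qquad
\int r^2u\,dr=\frac{\alpha(n-1)}4\langle(2\mu)^n\rangle+o(\epsilon_1^2\epsilon_2).
\end{gathered}
\end{equation}
We take the coefficients of $\mathcal M(a,c,0)$ to be $O(\epsilon_1^2)$, like the pressure. The mean index for uniform compression is
\[
\bar\Gamma=\frac{\langle\mathcal M(1,1,0)\rangle}{9\langle p\rangle}.
\]
It equals $\Gamma$ when $\beta=1$ and $L_1=0$.

Choose the trial perturbation
\[
\theta=0,\qquad \psi=-3(n-1)\chi,\qquad \xi=re^\nu\quad(r\le2r_s),
\]
with $\xi$ cut off further out. Setting $\psi=0$ in the first brace of (\ref{Q}) causes an error $O(\epsilon_1^3\epsilon_2)$, and leaves $a=c=e^\nu$. Add the electric term and integrate it by parts. Then use (\ref{s5}) and integrate $p'$ by parts. These terms give
\begin{align}
\int e^{3\nu+\lambda}r^2\Big\{&\mathcal M(1,1,0)-12p-2\Delta-4r\nu'(2p+\Delta)-wr^2\nu'^2\nonumber\\
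&+\left(Q^2/r^3-2rp\right)\sigma'/\sigma+2r\Theta k\Big\}dr .\label{trial}
\end{align}

By (\ref{s4}), the last integrand equals
\[
3e^{2\nu}\frac rZ\left[(Zk)^2\right]'-2e^{3\nu+\lambda}r^3u' .
\]
Its integral is $6\int r^2u\,dr+o(\epsilon_1^2\epsilon_2)$. The second brace of (\ref{Q}) contributes $O(\int r^2k^2dr)$, which is negligible.

For small $\chi$ we have $\chi u_\chi\sim\frac n{n-1}u$ and $\chi^2u_{\chi\chi}\sim\frac n{(n-1)^2}u$. The three potential terms in the last brace therefore give $(9n-18n+6)\int r^2u\,dr$ at leading order. The total scalar contribution is
\[
-3(3n-4)\int r^2u\,dr+o(\epsilon_1^2\epsilon_2).
\]
Finally, $\nu'=m/r^2+o(\epsilon_1)$ and $\sigma'/\sigma=r\mu+o(\epsilon_1)$ in (\ref{trial}). Since $\mathcal U<0$ implies instability by Result 2, we obtain the following.

\medskip\noindent\textbf{Result 3.} {\it For small $\epsilon_1$ and $\epsilon_2$ these spheres exist and satisfy (H1). Under (H2) and (H3), they are unstable whenever
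\begin{align}
\bar\Gamma<{}&\frac43+\frac{2\langle\Delta\rangle}{9\langle p\rangle}
+\frac{(n-1)(3n-4)\,\alpha\,\langle(2\mu)^n\rangle}{12\langle p\rangle}\nonumber\\
&+\frac{\left\langle4(2p+\Delta)m/r+2r^2\mu p+\mu(m^2-Q^2)/r^2\right\rangle}{9\langle p\rangle}+o(\epsilon_1+\epsilon_2).\label{pn}
\end{align}}

The first line is the Newtonian range, and the second is the post-Newtonian correction.

As an example, let $\mu$ be constant, $\Delta=0$ and $Q\propto r^3$, with $|Q_s|/M$ fixed below 1. To leading order $m=\mu r^3/3$, and
\[
p=\tfrac16\left(1-Q_s^2/M^2\right)\mu^2(r_s^2-r^2).
\]
The integrals are elementary, and (\ref{pn}) becomes
\begin{equation}\label{unif}
\bar\Gamma<\frac43+\frac{19}{21}\frac M{r_s}+\frac{5(n-1)(3n-4)}{1-Q_s^2/M^2}\,\frac\alpha{r_s^2}\left(\frac{6M}{r_s^3}\right)^{n-2}+o(\epsilon_1+\epsilon_2).
\end{equation}
The charge cancels from the relativistic term and amplifies the curvature term. At fixed $\alpha$ and $r_s$, the curvature term is the larger of the two for small $M$ when $2<n<3$.

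\subsubsection*{Asymptotic Behavior}

As $\alpha\to0$, the bound $D_n$ tends to zero and (\ref{unif}) reduces to Chandrasekhar's range. As a further check, set $\chi=\psi=\theta=0$ and drop $u$ in (\ref{Q}). For a perfect fluid, integration by parts gives
\[
\mathcal U=\int_0^{r_s}\!\sigma\left\{Yr^2d^2+\left[\frac w h\left(2r^2p+\frac{Q^2}{r^2}\right)+\frac{4QQ'}{r^3}-wr\nu'(4+r\nu')\right]\xi^2\right\}dr .
\]
For $Q=0$ this is the variational integral of \cite{Ch}.

\section{Summary and Discussion}

We have solved the linear radial stability problem for charged, anisotropic, heat conducting spheres in $f(R)=R+\alpha|R|^n$ gravity with $n>2$. The degeneracy $f''(0)=0$ confines the curvature to a halo of thickness less than $D_n$. The star and its halo then form a bounded vibrating system. It is unstable exactly when $\Gamma<\Gamma_c$, with no restriction to weak fields or small $\alpha$.

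The analysis is linear and radial. It assumes an insulated surface at which the density and stiffness remain positive. We make no claim about waves of finite amplitude crossing $r_h$. The closed ranges (\ref{pn}) and (\ref{unif}) are sufficient conditions, while (\ref{crit}) is necessary and sufficient.

Our results compare with earlier work as follows.
\begin{itemize}
\item The inequalities of \cite{KN} are replaced by (\ref{crit}) and (\ref{pn}), whose right sides contain no undetermined profiles. When $\rho>p_r+2p_\perp$, the Reissner--Nordstr\"om exterior begins at $r_h$ and cannot be attached at the stellar surface.
\item Charge was found to be stabilizing in \cite{KN,KNS}. In (\ref{unif}) it widens the range that is proved to be unstable.
\item Result 2 extends the variational method of \cite{Se} to backgrounds on which $f''$ vanishes. It also includes charge, anisotropy and heat flow, and it counts the growing modes.
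\item For $n\le2$ the curvature has an infinite tail \cite{Nu,Cu}, and radial oscillations can radiate \cite{BKK}. For $n>2$ there is no tail and no such radiation at linear order.
\end{itemize}

\section{Appendix}

\subsection*{A. The Second Variation}

Replace $-\sigma m'$ by $\sigma'm$ in $\sigma\mathcal C$, and differentiate twice along (\ref{pert}) with $\sigma$ fixed. By (\ref{s3}), the term $\sigma'm$ gives
\[
2\sigma'hv(\xi-rv)=2\sigma r^2(w+3hk^2)\,v(\zeta-v).
\]
The gradient term gives
\[
3Z\left\{(\psi'-k\xi')^2+2k(\zeta-v)(2\psi'-k\xi')+k^2(\zeta^2-4v\zeta+2v^2)\right\}.
\]
The potential and electric terms give the last brace of (\ref{Q}).

In the matter term, the factor $\sqrt he^{-\chi}$ is multiplied by $e^{-\varepsilon(v+\psi)}$. The second derivatives of $\ln\ell_r$ and $\ln\ell_\perp$ are $-\xi'^2$ and $-\zeta^2$. Using (\ref{first}), this term gives
\[
\sigma r^2\left\{\mathcal M-pd^2+p\xi'^2+2(p+\Delta)\zeta^2+\mu(v+\psi)^2+2(v+\psi)(pd+2\Delta c-\vartheta)\right\}.
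\]
Adding the four contributions and using $d-v-\psi=\xi'+2\zeta-4\psi$ yields (\ref{Q}).

In the halo, (\ref{v}) and (\ref{s3}) give $v=\lambda'\xi+3rk\eta$. The expression $\mathcal Q-3Z\eta'^2$ is then linear in $\xi'$ and $\eta'$. Their coefficients are, respectively,
\begin{align*}
6Zk^2(\zeta-v)+2\sigma r^2u_\chi\psi+4\sigma ru\xi-2\sigma Q_s^2\xi/r^3&=\partial\mathcal B/\partial\xi,\\
6Zk'\xi+12Zk(\zeta-v)&=\partial\mathcal B/\partial\eta .
\end{align*}
The second equality uses (\ref{s3}) and (\ref{s4}). Hence $\mathcal Q-3Z\eta'^2-\mathcal B'$ is an algebraic quadratic form in $\xi$ and $\eta$.

A perturbation with $\eta=0$ and $\xi$ supported in the halo only relabels the static solution. It solves the static linearized equations, so it is orthogonal in $\int\mathcal Q\,dr$ to every perturbation obeying (\ref{v}). The coefficients of $\xi^2$ and $\xi\eta$ therefore vanish. The coefficient of $\eta^2$ is $\sigma r^2u_{\chi\chi}+18(Zrk^2)'$. This equals $\sigma r^2\mathcal V$, by (\ref{s4}) and the identity
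\[
1-rZ'/Z=-\left(1-Q_s^2/r^2-2r^2u\right)/h .
\]
At $r_h$ the quantities $k$, $u$ and $u_\chi$ vanish. Beyond $r_h$ we have $\mathcal Q=\mathcal B'$. This proves (\ref{U}).

\subsection*{B. The Edge of the Halo}

Choose $\xi=0$ near $r_h$. A mode proportional to $e^{\gamma t}$ satisfies
\begin{equation}\label{edgeeq}
3(Z\eta')'=\left(\sigma r^2\mathcal V+3\gamma^2r^2e^{\lambda-\nu}\right)\eta .
\end{equation}
By (\ref{edge}), $\delta R=2f_R\eta/f_{RR}$ is comparable to $\eta/x^2$, and $\mathcal V$ is comparable to $1/x^2$.

Suppose $\delta R$ is integrable. Then (\ref{edgeeq}) shows that $\eta$ is $C^1$ up to the edge. Integrability of $\eta/x^2$ then forces $\eta(r_h)=\eta'(r_h)=0$. In particular, the extension of $\eta$ by zero produces no surface layer.

Conversely, suppose $\eta'\in L^2$ and $\eta(r_h)=0$. Hardy's inequality gives $\eta/x\in L^2$. Test (\ref{edgeeq}) with $\phi\,\bar\eta\,(|\eta|^2+z^2)^{-1/2}$, where $z>0$ and $\phi\ge0$ is a cutoff equal to 1 near $r_h$. The term quadratic in $\eta'$ has non-negative real part. The terms containing $\phi'$ or $\gamma^2$ are bounded uniformly in $z$. Letting $z\to0$ gives $\int\phi\,\mathcal V|\eta|\,dr<\infty$, so $\delta R$ is integrable.

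\subsection*{C. Proof of (\ref{gard})}

Call a term \emph{lower order} if, for every $z>0$, it is bounded by $z\|y\|^2+K_z\mathcal T(y)$. This includes the values of $\xi^2$ and $\eta^2$ at $r_s$. It also includes $\int r^2|X_0X_1|\,dr$, where $X_0$ is one of $\xi,\theta,\eta$ and $X_1$ is one of these or of $\xi',\zeta,\theta',\theta/r,\eta'$.

We have $k=O(r)$, $\Delta=O(r)$ and $Q=O(r^3)$, and $k'$ is bounded. The quantities $v$ and $\psi$ are bounded by $K(|\xi|+|\theta|+|\eta|)$. Also $\psi'-k\xi'=\eta'+k'\xi$.

The prestress terms in (\ref{Q}) that are quadratic in $\zeta$ and $\xi'$ combine into
\[
2\sigma(u-p)(r\xi^2)'+2\sigma\Delta\xi^2 .
\]
They are lower order after integration by parts. So are $\mathcal B(r_s^+)$ and the term $Krc^2$ in (H2). By (\ref{u}), $u_{\chi\chi}-1/f_{RR}$ and $\mathcal V-1/f_{RR}$ are bounded. Up to lower order terms, we therefore have
\[
\mathcal U=\int_0^{r_s}\!\sigma r^2\left(\mathcal M+\frac{\psi^2}{f_{RR}}\right)dr+3\int_0^{r_h}\!Z\eta'^2dr+\int_{r_s}^{r_h}\frac{\sigma r^2\eta^2}{f_{RR}}\,dr .
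\]

The terms containing $1/f_{RR}$ are non-negative. They are also bounded by $K\|y\|^2$. At the edge this follows from (\ref{edge}) and Hardy's inequality. At an interior zero $r_1$ of $R$, (H1) gives $1/f_{RR}=O(|r-r_1|^{-(n-2)/(n-1)})$, which is integrable.

Up to undifferentiated terms, $d=\xi'+2\zeta$ and $\vartheta=-\theta'-2\theta/r$. Moreover,
\[
\int_0^{r_s}r^2(\xi'+2\zeta)^2dr=\int_0^{r_s}\left(r^2\xi'^2+2\xi^2\right)dr+2r_s\xi(r_s)^2,
\]
and the same identity holds for $\theta$. Assumption (H2) now gives (\ref{gard}).

\subsection*{D. Weak Field Equilibria}

Set $r_s=1$ and work on $[0,2]$. The potential $u$ is strictly convex near $\chi=0$. Replace it outside that neighbourhood by a strictly convex extension. The solution constructed below stays inside the neighbourhood.

Let $\mathcal S$ be the set of $\chi\in C^1[0,2]$ with $0\le\chi\le K\epsilon_1\epsilon_2$ and $|\chi'|\le K\epsilon_1$. For such $\chi$ we have $u=O(\epsilon_1^2\epsilon_2)$. Solve (\ref{s1}) outward from $m(0)=0$. Solve (\ref{s5}) inward from $p(1)=0$, with $\nu'$ given by (\ref{s2}). Solve (\ref{s3}) with $\sigma(2)=1$. For small $\epsilon_1,\epsilon_2$ this gives
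\[
m=O(\epsilon_1r^3),\qquad p=O(\epsilon_1^2),\qquad \sigma=1+O(\epsilon_1),
\]
and $\mu/2\le-\Theta\le2\mu$ in the star.

Let $\tilde\chi$ be the unique minimizer, subject to $\tilde\chi(2)=0$, of
\begin{equation}\label{min}
\int_0^2\left\{\tfrac32Z\tilde\chi'^2+\sigma r^2\left[u(\tilde\chi)+\Theta\tilde\chi\right]\right\}dr .
\end{equation}
It solves (\ref{s4}). The maximum principle gives $\tilde\chi\ge0$ and $u_\chi(\tilde\chi)\le2\max\mu$. Hence $\tilde\chi\le K_1\epsilon_1\epsilon_2$. Integrating (\ref{s4}) gives $|\tilde\chi'|+|\tilde\chi''|\le K_1\epsilon_1$. Once $\epsilon_1$ and $\epsilon_2$ are small, $K_1$ is independent of $K$.

With $K=K_1$, the map $\chi\mapsto\tilde\chi$ sends $\mathcal S$ compactly into itself. It is continuous because the minimizer is unique. Schauder's theorem provides a fixed point. Interpolation between the bounds on $\chi$ and $\chi''$ gives $k=O(\epsilon_1\sqrt{\epsilon_2})$. Therefore $p=\epsilon_1^2(\hat p+o(1))$ in $C^1$, and $p>0$ inside the star.

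Put $\varphi=\chi/(\epsilon_1\epsilon_2)$. Then $\varphi$ is bounded and $u_\chi\ge c_0\epsilon_1\varphi^{1/(n-1)}$. Consider the function
\[
\Lambda\,(\tfrac32-r)_+^{2(n-1)/(n-2)},
\]
with $\Lambda$ fixed so large that it exceeds $\varphi$ at $r=1$. For small $\epsilon_2$ it is a supersolution of the equation for $\varphi$ on $1<r<2$. By comparison, $\chi=0$ for $r\ge\frac32$, and the solution continues as Reissner--Nordstr\"om. The angular field equation follows from the Bianchi identity. Since $\Theta<0$, Result 1 gives $R>0$ in the star.

The equilibrium fixes only the value and first derivatives of $W$. Its Hessian $\mathcal M$ may therefore be prescribed freely.

It remains to prove the integral estimates in (\ref{est}). Divided by $\epsilon_1^2\epsilon_2$, the functional (\ref{min}) becomes
\[
\frac{3\epsilon_2}2\int_0^2Z\varphi'^2dr+\int_0^2r^2\left[\frac{n-1}4\left(\frac{2\varphi}n\right)^{n/(n-1)}-\hat\mu\varphi\right]dr+o(1),
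\]
uniformly for bounded $\varphi\ge0$. Here $\hat\mu=0$ for $r>1$. The second integrand is strictly convex in $\varphi$, with minimum at $\varphi_*=\frac n2(2\hat\mu)^{n-1}$.

Comparison with smooth approximations of $\varphi_*$ shows that the minimum of the whole functional tends to the minimum of the second integral. Hence $\epsilon_2\int r^2\varphi'^2dr\to0$, and $\varphi\to\varphi_*$ in measure. Since $\varphi$ is bounded, both integral estimates follow.

\end{document}
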